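\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\bPi{\overline{\Pi}}
\def\Lloc{L^1_{\mathrm{loc}}}
\def\Re{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Extreme values at a fixed time]{Extreme values of critical branching L\'evy processes at a fixed time: limit laws and domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rightmost particle at time $t$ of a critical branching L\'evy process conditioned to be alive at that time. The offspring distribution is attracted to a Gaussian or stable law, and the motion is arbitrary. We determine all the non-degenerate limit laws under affine normalization, together with their exact domains of attraction. The same result holds for branching random walks. When the variances are finite, the super-Brownian limit, previously obtained under a fourth moment, holds if and only if the right tail of the jumps is $o(1/(x^2\ln x))$. For stable motions with positive jumps and finite offspring variance, the scale is $(t\ln t)^{1/\alpha}$ and the limit is log-logistic.
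\end{abstract}

\maketitle

\section{Statement of the main result}

\subsection{Introduction}
This paper deals with a population on the real line which descends from one ancestor, placed at $0$ at time $0$, and which evolves according to two rules.
\begin{enumerate}
\item The particles follow independent copies of a real L\'evy process $L$. We only exclude the case where $L$ is deterministic. We write $\Pi$ for its L\'evy measure and $\bPi(x)=\Pi((x,+\infty))$.
\item At rate $1$, each particle is replaced, at its current position, by a random number of children with law $\boldsymbol p=(p_n)_{n\geq0}$. This law has mean $1$, and the function
$$\Psi(z)=\sum_{n\geq0}p_n(1-z)^n-1+z,\qquad z\in[0,1],$$
is regularly varying at $0$ with index $1+\gamma$, for some $\gamma\in(0,1]$.
\end{enumerate}
The assumption on $\Psi$ is the usual one in Yaglom's theorem, see Slack \cite{Sla}. It holds with $\gamma=1$ whenever $0<\mathrm{Var}(\boldsymbol p)<+\infty$.

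Let $Z(t)$ be the number of particles alive at time $t$ and let $R_t$ be the largest of their positions, with $R_t=-\infty$ if $Z(t)=0$. We ask, for $R_t$ given $\{Z(t)>0\}$, the two questions that are answered for independent random variables by the extremal types theorem \cite{Gne}. Which limit laws can arise, and for which motions does each of them arise?

The survival probability $Q(t)=\Pb(Z(t)>0)$ solves $Q'=-\Psi(Q)$. By Karamata's theorem \cite[Section 1.5]{BGT}, $Q$ is regularly varying with index $-1/\gamma$ and
\begin{equation}\label{eq:Q}
t\,\frac{\Psi(Q(t))}{Q(t)}\xrightarrow[t\to+\infty]{}\frac1\gamma .
\end{equation}
On average, $Q(s)$ of the particles alive at time $t-s$ have descendants at time $t$. These ancestors form the reduced tree \cite{FSS}, whose mean length given survival is thus
$$\ell(t)=\frac{I(t)}{Q(t)},\qquad\text{where}\quad I(t)=\int_0^tQ(s)\,ds .$$
By Karamata's theorem again, $I$ is slowly varying, $\ell$ is regularly varying with index $1/\gamma$, and $\ell(t)/t\to+\infty$. If $\mathrm{Var}(\boldsymbol p)<+\infty$, then $\ell(t)\sim t\ln t$. If $\gamma<1$, then $I(+\infty)$ is finite.

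The limit laws are described by a non-linear semigroup. Given a L\'evy process $\xi$ and a bounded Borel function $f\geq0$, let $V_sf$ be the unique bounded non-negative solution of
\begin{equation}\label{eq:V}
V_sf(x)=\E[f(x-\xi_s)]-\frac1\gamma\int_0^s\E\left[(V_rf)^{1+\gamma}(x-\xi_{s-r})\right]dr .
\end{equation}
If $\N$ is the excursion measure from $0$ of the superprocess $X$ with motion $\xi$ and branching mechanism $z^{1+\gamma}/\gamma$, then (see \cite{Li})
\begin{equation}\label{eq:N}
V_sf(x)=\N\left[1-e^{-\int f(x-y)X_s(dy)}\right],\qquad \N[X_s(\R)]=1,\qquad \N(X_s\neq0)=s^{-1/\gamma}.
\end{equation}
This formula extends $V_s$ to functions with values in $[0,+\infty]$. The $V_s$ form an order-preserving semigroup which commutes with translations, and we have $V_sf\leq s^{-1/\gamma}$ and $V_s(f+c)\leq V_sf+c$ for constants $c\geq0$.

\begin{theorem}\label{theo:1}
The following assertions are equivalent.
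\begin{enumerate}[$i)$]
\item There exist functions $b>0$ and $c$ such that, conditionally on $\{Z(t)>0\}$, the variable $(R_t-c(t))/b(t)$ converges in law to a non-degenerate limit.
\item There exist a regularly varying function $a$ of index $\rho>0$, a function $m$, a L\'evy process $\xi$ and a constant $\theta\in[0,+\infty)$ such that
\begin{gather}
\frac{L_t-m(t)}{a(t)}\xrightarrow[t\to+\infty]{\text{(law)}}\xi_1,\label{eq:H1}\\
\ell(t)\,\bPi(a(t))\xrightarrow[t\to+\infty]{}\theta,\label{eq:H2}
\end{gather}
where either $\theta>0$ or $\xi_1$ is non-degenerate.
\end{enumerate}
Under $i)$ one may take $a\sim b$. Under $ii)$ we have $\rho\geq1/2$, and $\xi$ is either deterministic or stable of index $1/\rho$ without positive jumps. Moreover, set
$$\beta=\frac1{\gamma\rho},\qquad G(x)=\begin{cases}+\infty&\text{if }x\leq0,\\ \theta x^{-\beta}&\text{if }x>0.\end{cases}$$
Then, at every continuity point of the right-hand side,
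\begin{equation}\label{eq:main}
\Pb\big(R_t>m(t)+xa(t)\,\big|\,Z(t)>0\big)\xrightarrow[t\to+\infty]{}V_1G(x),
\end{equation}
and $x^\beta V_1G(x)\to\theta$ as $x\to+\infty$. The same statements hold for branching random walks, see Section \ref{sec:4}.
\end{theorem}

\begin{remark}\label{rem:1}
By \eqref{eq:N}, the limit laws fall into three families.
\begin{enumerate}
\item If $\theta=0$, the limit is the right end of the support of $X_1$ under $\N(\,\cdot\,|X_1\neq0)$.
\item If $\theta>0$ and $\xi$ is non-degenerate, one must add to this support the atoms of a Poisson process whose intensity is the convolution of $X_1$ with $\theta\beta y^{-\beta-1}1_{\{y>0\}}dy$.
\item If $\xi=0$, Equation \eqref{eq:V} is an ordinary differential equation, and for $\theta>0$ the limit is the Burr law $V_1G(x)=\big(1+(x^\beta/\theta)^\gamma\big)^{-1/\gamma}$, $x>0$.
\end{enumerate}
\end{remark}

We single out two consequences. The first one concerns diffusive motions.

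\begin{corollary}\label{cor:1}
Assume that $L_1$ is centered with finite variance. Conditionally on $\{Z(t)>0\}$, the variable $R_t/\sqrt t$ converges in law if and only if $\ell(t)\bPi(\sqrt t)$ has a finite limit. It converges to the right end of the support of super-Brownian motion if and only if this limit is $0$. The latter condition reads
$$\bPi(x)=o\left(\frac1{x^2\ln x}\right)\quad\text{if }\mathrm{Var}(\boldsymbol p)<+\infty,\qquad\qquad \bPi(x)=o\big(Q(x^2)\big)\quad\text{if }\gamma<1.$$
\end{corollary}

The second one concerns the branching stable processes studied by Profeta \cite{Pro1}.

\begin{corollary}\label{cor:2}
Assume that $L$ is strictly $\alpha$-stable with $\bPi(x)=\kappa x^{-\alpha}$ and $\kappa>0$. Then for $x>0$,
$$\Pb\left(R_t>x\,(\kappa\,\ell(t))^{1/\alpha}\,\Big|\,Z(t)>0\right)\xrightarrow[t\to+\infty]{}(1+x^{\alpha\gamma})^{-1/\gamma}.$$
If $\mathrm{Var}(\boldsymbol p)<+\infty$, the scale is $(\kappa\,t\ln t)^{1/\alpha}$ and the limit is $1/(1+x^\alpha)$.
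\end{corollary}

Most earlier work concerns the overall maximum $\sup_tR_t$. Its tail was computed by Sawyer \& Fleischman \cite{SF} for Brownian motion, and by Lalley \& Shao \cite{LS1} and Leh\'ericy \cite{Leh} for random walks with essentially four moments. Stable motions are treated by Lalley \& Shao \cite{LS2} and Profeta \cite{Pro1}, with extensions in \cite{HJRS,Pro2}. Kesten \cite{Kes} studied the maximum over the first $n$ generations.

For the maximum at a given generation, the super-Brownian limit is due to Lalley \& Shao \cite{LS1}, who assume $4+\varepsilon$ moments for the steps and three for $\boldsymbol p$. Hou \& Zhu \cite{HZ} obtained it for the distance to the origin in $\R^d$, for stable offspring laws and steps with a moment of order $2+2/\gamma$. On the line, Corollary \ref{cor:1} lowers the critical order from $2+2/\gamma$ to $2/\gamma$ and gives the exact condition. We know of no earlier result on the other limit laws, nor on the converse implication.

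The gain of two moments has a simple explanation. When $\mathrm{Var}(\boldsymbol p)<+\infty$, a tree alive at time $t$ has length of order $t^2$, but only a part of length $t\ln t$ contributes to $R_t$. A similar competition between the bulk and the largest jumps, for the whole tree conditioned on its size, was described by Janson \& Marckert \cite{JM} and Marzouk \cite{Mar}. As in these papers, and in Durrett \cite{Dur} for the supercritical case, we shall treat large and small jumps separately.

\subsection{An integral equation for $u$}
Set $u(t,x)=\Pb(R_t>x)$, so that $0\leq u(t,x)\leq Q(t)$.

\begin{lemma}\label{lem:u}
For $t,s\geq0$,
\begin{equation}\label{eq:u}
u(t+s,x)=\E[u(t,x-L_s)]-\int_0^s\E\left[\Psi\big(u(t+r,x-L_{s-r})\big)\right]dr.
\end{equation}
Suppose that $t_n\to+\infty$ and that $(L_{t_n}-m_n)/a_n$ converges in law to $\xi_1$. Given real numbers $e_n$, set
$$v_n(s,x)=\frac{u(st_n,\,e_n+sm_n+a_nx)}{Q(t_n)}.$$
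If $v_n(s_0,\cdot)\to f$ a.e.\ for some $s_0>0$, then $v_n(s_n,\cdot)\to V_{s-s_0}f$ in $\Lloc$ whenever $s_n\geq s_0$ and $s_n\to s$.
\end{lemma}

\begin{proof}
Write $P_sf=\E[f(\cdot-L_s)]$. Conditioning on the first branching time gives
$$u(t+s,\cdot)=e^{-s}P_su(t,\cdot)+\int_0^se^{-(s-r)}P_{s-r}\big[u-\Psi(u)\big](t+r,\cdot)\,dr.$$
Variation of constants removes the exponential factors and yields \eqref{eq:u}. Hence $v_n$ solves \eqref{eq:u} with the motion $(L_{st_n}-sm_n)/a_n$ and the non-linearity $t_n\Psi(Q(t_n)z)/Q(t_n)$. By \eqref{eq:Q}, these convex functions converge to $z^{1+\gamma}/\gamma$, so they are uniformly Lipschitz on bounded sets. Since $v_n$ is uniformly bounded for $s\geq s_0$, Lemma \ref{lem:app} in the Appendix applies.
\end{proof}

All these functions are non-increasing in $x$, so convergence in $\Lloc$ amounts to convergence at the continuity points of the limit. We shall also need the following decomposition.

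\begin{lemma}\label{lem:one}
Given $\{Z(t+r)>0\}$, the event that exactly one particle alive at time $r$ has descendants at time $t+r$ has probability equivalent to $t/(t+r)$ as $t\to+\infty$. Conditionally on this event, $R_{t+r}$ is the sum of two independent variables, distributed as $L_r$ and as $R_t$ given $\{Z(t)>0\}$.
\end{lemma}

\begin{proof}
The second assertion is the branching property. Next, $F_r(z)=1-\E[(1-z)^{Z(r)}]$ is the flow of the equation $F'=-\Psi(F)$, so that $\partial_zF_r(z)=\Psi(F_r(z))/\Psi(z)$. The unconditional probability of the event is
$$Q(t)\,\partial_zF_r(Q(t))=Q(t)\,\frac{\Psi(Q(t+r))}{\Psi(Q(t))},$$
and we conclude with \eqref{eq:Q}.
\end{proof}

\begin{remark}\label{rem:2}
Take $r$ proportional to $t$ in Lemma \ref{lem:one}. If one of the two summands has a non-degenerate limit at some scale, then a limit of $R_{t+r}$ at the same scale cannot be degenerate. If $R_{t+r}$ is tight at some scale after centering, then by symmetrization so are both summands.

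Recall also the Kolmogorov--Rogozin inequality \cite{Pet}, which gives $\Pb(x\leq L_t\leq x+y)\leq C(1+y)/\sqrt t$ for all $x\in\R$ and $y>0$. Thus the tightness of $(L_t-m(t))/a(t)$ forces $\liminf a(t)/\sqrt t>0$.
\end{remark}

Section \ref{sec:2} proves that $ii)$ is sufficient. By Lemma \ref{lem:u}, the only issue is the initial condition of the limiting equation, which we identify by means of a moment inequality on the reduced tree. Section \ref{sec:3} proves that $ii)$ is necessary, by showing that a solution of \eqref{eq:V} which keeps the same shape at all times must be self-similar. Section \ref{sec:4} deals with discrete time.

\section{The condition is sufficient}\label{sec:2}

\subsection{Preliminary lemma}
The following inequality holds for any offspring law of mean $1$. Without branching, that is for $Q=1$, it is a one-sided form of Rosenthal's inequality \cite{Ros}.

\begin{lemma}\label{lem:ros}
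Let $q>2$. Assume that $L$ is centered, has bounded jumps, and set $v=\mathrm{Var}(L_1)$. Then, for a constant $C_q$ depending only on $q$,
$$\E\left[(R_t^+)^q\right]\leq C_q\left(v\int_0^tQ(s)^{2/q}ds\right)^{q/2}+C_q\,I(t)\int_0^{+\infty}y^q\,\Pi(dy).$$
\end{lemma}

\begin{proof}
Set $J(t)=\E[(R_t^+)^q]$, which is at most $\E[(L_t^+)^q]<+\infty$. By Taylor's formula, for $r\geq0$ and $y\in\R$,
$$((r+y)^+)^q\leq r^q+qr^{q-1}y+C\big(r^{q-2}y^2+(y^+)^q\big).$$
We apply the branching property at a time $h>0$ and bound the maximum over the $Z(h)$ subtrees by their sum. Since $\E[Z(h)]=1$, we obtain, with $L_h$ independent of $(R_s,Z(s))$,
\begin{align*}
J(s+h)&\leq\E\left[((R_s^++L_h)^+)^q\,1_{\{Z(s)>0\}}\right]\\
&\leq J(s)+Cvh\,\E\left[(R_s^+)^{q-2}1_{\{Z(s)>0\}}\right]+CQ(s)\,\E[(L_h^+)^q]\\
&\leq J(s)+Cvh\,J(s)^{1-2/q}Q(s)^{2/q}+CQ(s)\,\E[(L_h^+)^q].
\end{align*}
The linear term has disappeared because $L$ is centered, and the last line is H\"older's inequality. Take $h=t/n$ and $J^*=\max_{j\leq n}J(jh)$. Summing over $s=jh$ gives
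$$J^*\leq C(J^*)^{1-2/q}\,vh\sum_{j<n}Q(jh)^{2/q}+C\,\E[(L_h^+)^q]\sum_{j<n}Q(jh).$$
One of the two terms on the right is at least $J^*/2$, hence
\begin{equation}\label{eq:rosh}
J(t)\leq C_q\Big(vh\sum_{j<n}Q(jh)^{2/q}\Big)^{q/2}+C_q\,\E[(L_h^+)^q]\sum_{j<n}Q(jh).
\end{equation}
The function $(y^+)^q$ is of class $C^2$ and vanishes at $0$ with its first two derivatives. Dynkin's formula thus gives $h^{-1}\E[(L_h^+)^q]\to\int_0^{+\infty}y^q\,\Pi(dy)$ as $h\downarrow0$, and we let $n\to+\infty$.
\end{proof}

\subsection{Analysis of Equation (\ref{eq:u}) near the initial time}
In this subsection we assume \eqref{eq:H1}, with $a$ regularly varying of index $\rho$, but not \eqref{eq:H2}. By Remark \ref{rem:2}, $\rho\geq1/2$, so that $\beta=1/(\gamma\rho)\leq2/\gamma$. We set $q=2+2/\gamma$ and
$$u_t(s,x)=\frac{u(st,\,sm(t)+xa(t))}{Q(t)},\qquad\qquad g_t(y)=\ell(t)\,\bPi(ya(t)).$$
We also let $N$ be the composition of $\ell$ with an asymptotic inverse of $a$. It is regularly varying of index $\beta$, and $N(a(t))\sim\ell(t)$.

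\begin{lemma}\label{lem:trace}
Let $s\in(0,1]$ and $y,\delta>0$. The following bounds hold as $t\to+\infty$.
\begin{enumerate}[$i)$]
\item For every $x\in\R$, $\liminf u_t(s,x)\geq s^{-1/\gamma}\,\Pb(\xi_s>x)$.
\item Let $z\in[0,+\infty)$. Along any sequence for which $\liminf g_t(y)\geq z$,
$$\liminf u_t(s,y-\delta)\geq\left(z-\frac s\gamma z^{1+\gamma}\right)\Pb(\xi_s>-\delta).$$
\item Assume that $\limsup g_t(1)<+\infty$. There exists $C$, independent of $s,y,\delta$, such that for $\delta\geq Cs$,
$$\limsup\big(u_t(s,y+2\delta)-g_t(y)\big)\leq Cs\,\delta^{-q}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $i)$, choose one particle alive at time $st$ by looking at the genealogy only. Its position has the law of $L_{st}$.

For $ii)$, we may assume $z>0$. Mark independently each jump larger than $ya(t)$ with probability $\min(1,z/g_t(y))$. The marks then fall on the tree at a rate $\eta\sim z/\ell(t)$, and $t\eta\to0$. Let $H(r)$ be the probability that some particle alive at time $r$ has a mark on its ancestral line. Conditioning on the first mark or branching gives
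$$H'=\eta(Q-H)-\Psi(H),\qquad H(0)=0.$$
Set $h=\eta I(st)$, which is equivalent to $zQ(t)$ since $I$ is slowly varying. We have $H\leq h$ on $[0,st]$, and therefore
\begin{equation}\label{eq:H}
H(st)\geq h-st\big(\eta h+\Psi(h)\big)=Q(t)\left(z-\frac s\gamma z^{1+\gamma}+o(1)\right)
\end{equation}
by \eqref{eq:Q}. On the event defining $H(st)$, choose such a particle by looking at the genealogy and the marks only. Its position is at least $ya(t)$ plus an independent variable distributed as $L_{st}$ deprived of its marked jumps. The law of this variable is within total variation distance $t\eta$ of the law of $L_{st}$, and $ii)$ follows.

We turn to $iii)$. Since $\bPi$ is monotone, the assumption gives $\bPi(r)\leq C/N(r)$ for large $r$. Fix $\varepsilon\in(0,1)$. Then $g_t(\varepsilon)$ is bounded, so that $t\,\bPi(\varepsilon a(t))\to0$. Moreover, as $q>\max(2,\beta)$, Karamata's theorem yields
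\begin{equation}\label{eq:mom}
\limsup\frac{\ell(t)}{a(t)^q}\int_0^{\varepsilon a(t)}r^q\,\Pi(dr)\leq C\varepsilon^{q-\beta}.
\end{equation}
Let $L'$ be the process $L$ deprived of its jumps outside $[-a(t),\varepsilon a(t)]$. The convergence criterion for infinitely divisible laws \cite[Theorem 8.7]{Sat} shows that, for large $t$,
$$\big|t\,\E[L_1']-m(t)\big|\leq Ca(t)\qquad\text{and}\qquad t\,\mathrm{Var}(L_1')\leq Ca(t)^2 .$$
Here $C$ does not depend on $\varepsilon$, because the jumps in $(\varepsilon a(t),a(t)]$ have rate $o(1/t)$. Let $R'$ be the rightmost position when the centered version of $L'$ is run on the same tree. Removing negative jumps can only move particles to the right. Hence, if $\delta\geq Cs$ and $R_{st}>sm(t)+(y+2\delta)a(t)$, one of the following three events occurs.

\emph{The reduced tree carries a jump larger than $ya(t)$.} The expected number of such jumps is $\bPi(ya(t))I(st)\leq g_t(y)Q(t)$.

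\emph{Some line of the reduced tree carries two jumps larger than $\varepsilon a(t)$.} The expected number of such pairs is at most
$$\bPi(\varepsilon a(t))^2\int_0^{st}r\,Q(st-r)\,dr\leq\frac t{\ell(t)}\,g_t(\varepsilon)^2\,Q(t)=o(Q(t)).$$

\emph{We have $R'_{st}>\delta a(t)$.} Since $2/(q\gamma)<1$, Karamata's theorem gives
$$\left(\frac1t\int_0^{st}\Big(\frac{Q(r)}{Q(t)}\Big)^{2/q}dr\right)^{q/2}\longrightarrow\left(\int_0^sr^{-2/(q\gamma)}dr\right)^{q/2}=Cs^{q/2-1/\gamma}=Cs.$$
By Markov's inequality, Lemma \ref{lem:ros} and \eqref{eq:mom}, this third event has probability at most $C\delta^{-q}(s+\varepsilon^{q-\beta}+o(1))Q(t)$.

It remains to add the three bounds, and to let $t\to+\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

These bounds allow us to read $\theta$ on the tail of the limit law.

\begin{lemma}\label{lem:tail}
Assume that, given $\{Z(t)>0\}$, $(R_t-c(t))/a(t)$ converges in law to a probability measure with tail function $U$, and that $c(t)-m(t)=O(a(t))$. Then $\lim_{t\to+\infty}g_t(1)$ and $\lim_{x\to+\infty}x^\beta U(x)$ exist, and are finite and equal.
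\end{lemma}

\begin{proof}
Suppose that $g_{t_n}(1)\to+\infty$ for some $t_n\to+\infty$. By regular variation of $a$ and $\ell$, for each $y$ we then have $g_{t_n/K}(y)\to+\infty$ if $K$ is large enough. Apply Lemma \ref{lem:trace} $ii)$ with $s=1$, a small $z$ and a large $\delta$. We find that $\limsup_tu_t(1,y-\delta)$ is bounded below by a positive constant independent of $y$. This contradicts the tightness of $(R_t-m(t))/a(t)$. Hence $\limsup g_t(1)<+\infty$.

By \eqref{eq:H1}, $(m(st)-sm(t))/a(t)$ converges to a number $k_s$ such that
\begin{equation}\label{eq:stable}
\xi_s\overset{\text{(law)}}{=}k_s+s^\rho\xi_1 .
\end{equation}
In particular $k_s\to0$ as $s\downarrow0$, and so $\limsup_t|c(st)-sm(t)|/a(t)\to0$ as $s\downarrow0$. Therefore, for fixed $\delta\in(0,1/2)$ and $s$ small enough,
$$s^{-1/\gamma}U\big((x+\delta)s^{-\rho}\big)\leq\liminf_tu_t(s,x)\leq\limsup_tu_t(s,x)\leq s^{-1/\gamma}U\big((x-\delta)s^{-\rho}\big).$$
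Let $\theta^-$ and $\theta^+$ be the lower and upper limits of $x^\beta U(x)$, and note that $s^{-1/\gamma}=(s^{-\rho})^\beta$. We combine the last display with Points $ii)$ and $iii)$ of Lemma \ref{lem:trace} for $y=1$, and let $s\downarrow0$. This gives
$$(1+3\delta)^{-\beta}\theta^+\leq\liminf g_t(1)\leq\limsup g_t(1)\leq(1-2\delta)^{-\beta}\theta^-,$$
and we let $\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:1}: $ii)$ implies $i)$}\label{sec:suff}
Assume \eqref{eq:H1} and \eqref{eq:H2}. For the time being, we allow $\theta=0$ together with a deterministic $\xi$. By monotonicity, $N(r)\bPi(r)\to\theta$, so that $g_t(y)\to G(y)$ for all $y>0$. In particular $t\,\bPi(ya(t))\to0$, and $\xi$ has no positive jumps. By \eqref{eq:stable}, $\xi$ is deterministic or stable of index $1/\rho$.

By Helly's theorem, every sequence $t\to+\infty$ has a subsequence along which $u_t(s,\cdot)$ converges a.e.\ to a non-increasing right-continuous function $w_s$, for each $s\in\{1,\frac12,\frac13,\dots\}$. By Lemma \ref{lem:u}, $w_1=V_{1-s}w_s$ a.e. We show that $w_1=V_1G$ a.e.

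Fix $\delta>0$. For small $s$, Lemma \ref{lem:trace} $iii)$ gives $w_s\leq G(\cdot-2\delta)+Cs\delta^{-q}$, hence
$$w_1\leq V_{1-s}G(\cdot-2\delta)+Cs\delta^{-q}\qquad\text{a.e.}$$
The function $V_{1/2}G$ is bounded, so $V_{1-s}G=V_{1/2-s}V_{1/2}G$ tends to $V_1G$ in $\Lloc$ by Lemma \ref{lem:app}. Letting $s\downarrow0$ and then $\delta\downarrow0$, we obtain $w_1\leq V_1G$ a.e.

Conversely, $\liminf_{s\downarrow0}w_s(x)\geq G(x)$ for a.e.\ $x$. This follows from Lemma \ref{lem:trace} $i)$ if $x<0$, and from Lemma \ref{lem:trace} $ii)$ with $y=x+\delta$ and $z=G(y)$ if $x>0$. For each $K>0$, Lemma \ref{lem:app} then yields
$$w_1\geq V_{1-s}(w_s\wedge G\wedge K)\xrightarrow[s\downarrow0]{}V_1(G\wedge K)\qquad\text{in }\Lloc .$$
Letting $K\to+\infty$ completes the proof of \eqref{eq:main}.

Points $i)$ and $iii)$ of Lemma \ref{lem:trace} with $s=1$ show that $V_1G$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$, so the limit is a probability measure. Lemma \ref{lem:tail} with $c=m$ gives $x^\beta V_1G(x)\to\theta$. The limit is therefore non-degenerate if $\theta>0$. It is also non-degenerate if $\xi_1$ is, by Remark \ref{rem:2}. In the remaining case, $V_1G$ is the indicator function of a half-line and the limit is degenerate. \qed

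\section{The condition is necessary}\label{sec:3}

\subsection{Preliminary lemma}
Let $\mu$ be a non-degenerate probability measure on $\R$ and $U(x)=\mu((x,+\infty))$. We call a L\'evy process $\xi$ \emph{admissible} if, for every $s\geq1$, there exist $b_s>0$ and $c_s\in\R$ such that
\begin{equation}\label{eq:adm}
V_{s-1}U(x)=s^{-1/\gamma}\,U\left(\frac{x-c_s}{b_s}\right)\qquad\text{for a.e. }x.
\end{equation}
The pair $(b_s,c_s)$ is then unique. We define the exponent $\psi$ of $\xi$ by $\E[e^{ik\xi_s}]=e^{-s\psi(k)}$.

\begin{lemma}\label{lem:rig}
There exist $k_0>0$ and a set $\mathcal R$ with at most two elements, depending only on $\mu$ and $\gamma$, with the following properties.
\begin{enumerate}[$i)$]
\item For every admissible $\xi$, there is $\rho\in\mathcal R$ such that $b_s=s^\rho$ for all $s\geq1$.
\item If two admissible processes have the same $\rho$, their exponents differ on $(0,k_0)$ by a real multiple of $ik$.
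\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a relation between $\psi$ and $\mu$.} Let $\varphi$ and $\varphi_1$ be the characteristic functions of the laws with tails $U$ and $U^{1+\gamma}$. Let $k_0\in(0,+\infty]$ be the first positive zero of $\varphi$, and let $\Phi$ be the continuous logarithm of $\varphi$ on $[0,k_0)$ with $\Phi(0)=0$. Write $D=k\,\frac d{dk}$ and define, as distributions on $(0,k_0)$,
$$A=\frac1\gamma\left(1-\frac{\varphi_1}\varphi\right),\qquad\qquad B=-D\Phi .$$
Since $\mu$ is non-degenerate, $\Re\Phi$ is not constant, that is $\Re B\neq0$.

Let $\xi$ be admissible. By Lemma \ref{lem:app} and the convergence of types theorem, $b_s$ and $c_s$ are continuous in $s$. Differentiate \eqref{eq:V} in $x$ and take Fourier transforms. Using \eqref{eq:adm}, we find that $f_s(k)=e^{ikc_s}\varphi(b_sk)$ is of class $C^1$ in $s$, with
$$\partial_sf_s(k)=-\psi(k)f_s(k)+\frac{e^{ikc_s}}{\gamma s}(\varphi-\varphi_1)(b_sk).$$
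As long as $0<b_sk<k_0$, this reads
\begin{equation}\label{eq:log}
s\,\partial_s\big(ikc_s+\Phi(b_sk)\big)=-s\psi(k)+A(b_sk).
\end{equation}
Fix $s_0>1$ and a real test function $\chi$ supported in $(0,k_0/b_{s_0})$. The map $b\mapsto\int\chi(k)\Phi(bk)\,dk$ is smooth near $b_{s_0}$. As $\Re B\neq0$, we may choose $\chi$ so that its real part has a non-zero derivative at $b_{s_0}$. The real part of \eqref{eq:log} and the inverse function theorem then show that $b_s$ is $C^1$ near $s_0$. The imaginary part, tested against a non-negative $\chi$, shows the same for $c_s$. Setting $\rho_s=sb_s'/b_s$ and replacing $k$ by $k/b_s$, we obtain on $(0,k_0)$
\begin{equation}\label{eq:key}
\psi_s(k):=s\,\psi(k/b_s)=A(k)+\rho_sB(k)-ik\,\frac{sc_s'}{b_s}.
\end{equation}
Let $\mathcal R$ be the set of all the values of $\rho_s$, for $s>1$ and $\xi$ admissible. It suffices to show that $\mathcal R$ has at most two elements. Indeed, the continuous function $\rho_s$ is then constant, which gives $i)$, and $ii)$ follows by letting $s\downarrow1$ in \eqref{eq:key}.

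\emph{Step 2: a quadratic constraint on $\rho$.} Let $\mathcal E$ be the real vector space spanned by $B$ and $ik$. By \eqref{eq:key}, the curve $s\mapsto\psi_s$ stays in $A+\mathcal E$, so its derivative belongs to $\mathcal E$. On the other hand, the definition of $\psi_s$ gives $s\partial_s\psi_s=\psi_s-\rho_sD\psi_s$. Since $D(ik)=ik$, we deduce from \eqref{eq:key} that
$$A-\rho\,DA-\rho^2DB\in\mathcal E\qquad\text{for every }\rho\in\mathcal R.$$
Suppose now that $\mathcal R$ has at least three elements. Then $A\in\mathcal E$ and $DB\in\mathcal E$.

Subtracting two instances of \eqref{eq:key} with different values of $\rho$, we see that $B$ is the restriction of a continuous function on $\R$ which vanishes at $0$. If $k_0$ were finite, $\Phi$ would thus be bounded near $k_0$, which contradicts $\varphi(k_0)=0$. Hence $k_0=+\infty$.

The relation $DB\in\mathcal E$ gives $D\Re B=\nu\Re B$ for some real $\nu$. So $\Re B$ is a non-zero multiple of $k^\nu$, with $\nu>0$, and
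\begin{equation}\label{eq:mod}
|\varphi(k)|=e^{-C|k|^\nu}\qquad\text{for some }C>0 .
\end{equation}
In particular $U$ is of class $C^\infty$.

\emph{Step 3: the contradiction.} The relation $A\in\mathcal E$ gives real numbers $\lambda,\lambda'$ such that
$$\frac{\varphi-\varphi_1}\gamma=-\lambda k\varphi'+i\lambda'k\varphi$$
for $k>0$. This extends to $k<0$ by conjugation, and to the whole line since $k\varphi'=-B\varphi$ tends to $0$ at $0$. Inverting the Fourier transform and integrating once, we obtain
$$U-U^{1+\gamma}=\gamma(\lambda x-\lambda')\,U'.$$
The constant of integration vanishes, because the left-hand side tends to $0$ at infinity and $U'$ is integrable. On the open interval $\{0<U<1\}$, we thus have $\lambda'-\lambda x>0$, and $w=U^{-\gamma}-1$ solves $w=(\lambda'-\lambda x)w'$. Moreover $w$ tends to $0$ and $+\infty$ at the two ends of this interval.

If $\lambda\neq0$, then $w$ is a multiple of $(\lambda'-\lambda x)^{-1/\lambda}$, and the interval is a half-line ending at $\lambda'/\lambda$. The function $U(1-U)$ vanishes on one side of this point, and is equivalent on the other side to a multiple of a positive power of the distance. It is therefore not $C^\infty$, a contradiction.

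If $\lambda=0$, then $U(x)=(1+Ce^{x/\lambda'})^{-1/\gamma}$ on $\R$. The symmetrization of $\mu$ then has a finite variance, so it is Gaussian by \eqref{eq:mod}. But its tail decays no faster than an exponential, again a contradiction.
\end{proof}

\subsection{Analysis of the normalizing functions}
From now on we assume Point $i)$ of Theorem \ref{theo:1}, and we denote by $\mu$ the limit law and by $U$ its tail.

\begin{lemma}\label{lem:norm}
The function $b$ is equivalent to a regularly varying function of index $\rho\geq1/2$. Moreover, there exists $m$ such that $(L_t-m(t))/b(t)$ converges in law and $c(t)-m(t)=O(b(t))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:one} and Remark \ref{rem:2}, $L_{t/2}/b(t)$ is tight after centering, and hence so is $L_t/b(t)$. Every sequence going to infinity thus has a subsequence $t_n$ along which $(L_{t_n}-m_n)/b(t_n)$ converges in law, for suitable $m_n$. The limit is the law at time $1$ of a L\'evy process $\xi$.

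Apply Lemma \ref{lem:u} with $a_n=b(t_n)$, $e_n=c(t_n)-m_n$, $s_0=1$ and $f=U$. If $s_n\geq1$ and $s_n\to s$, then given $\{Z(s_nt_n)>0\}$,
$$\frac{R_{s_nt_n}-c(t_n)-(s_n-1)m_n}{b(t_n)}$$
converges to the law with tail $s^{1/\gamma}V_{s-1}U$. This is a probability measure, since by \eqref{eq:N} the limits of $V_{s-1}U$ at $-\infty$ and $+\infty$ are $V_{s-1}1=s^{-1/\gamma}$ and $0$. It is non-degenerate by Remark \ref{rem:2}. The convergence of types theorem then shows that $\xi$ is admissible and that
\begin{equation}\label{eq:types}
\frac{b(s_nt_n)}{b(t_n)}\longrightarrow b_s,\qquad\qquad\frac{c(s_nt_n)-c(t_n)-(s_n-1)m_n}{b(t_n)}\longrightarrow c_s .
\end{equation}
By Lemma \ref{lem:rig}, $b_s=s^\rho$ for some $\rho\in\mathcal R$, which could a priori depend on the subsequence. Set $h(t)=\log_2(b(2t)/b(t))$. By \eqref{eq:types}, the distance from $h(t)$ to $\mathcal R$ tends to $0$, and so does $\sup_{1\leq s\leq2}|h(st)-h(t)|$. As $\mathcal R$ is finite, $h$ converges, and $\rho$ is the same for all subsequences. Hence $b(st)/b(t)\to s^\rho$ locally uniformly in $s$. In particular $b(t)\sim b(\lfloor t\rfloor)$, which is regularly varying, and $\rho\geq1/2$ by Remark \ref{rem:2}.

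Next, if the exponent $\psi$ is obtained along $t_n$, then $s^{-1}\psi(s^\rho k)$ is obtained along $t_n/s$. By Lemma \ref{lem:rig} $ii)$, two limiting exponents thus differ by a real multiple of $ik$ on $(0,s^\rho k_0)$ for every $s\geq1$, hence on $\R$. All the limits of $L_t/b(t)$ after centering are therefore translates of each other. Defining $m(t)$ by $\E[\arctan((L_t-m(t))/b(t))]=0$, we obtain convergence in law.

Finally, take $m_n=m(t_n)$ and $s_n\in[1,2]$ in \eqref{eq:types}. We have $m(s_nt_n)-s_nm(t_n)=O(b(t_n))$, since both terms are centerings which make $L_{s_nt_n}/b(t_n)$ tight. It follows that, for some $C$ and all $t\geq t_0$,
$$\sup_{1\leq s\leq2}\big|(c-m)(st)-(c-m)(t)\big|\leq Cb(t).$$
We sum this bound along the sequence $2^jt_0$. Since $\rho>0$, this yields $c(t)-m(t)=O(b(t))$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:1}: $i)$ implies $ii)$}
Lemma \ref{lem:norm} gives \eqref{eq:H1} with $a\sim b$, and Lemma \ref{lem:tail} then gives \eqref{eq:H2}. If $\theta=0$ and $\xi$ were deterministic, $(R_t-m(t))/a(t)$ would have a degenerate limit by Section \ref{sec:suff}, and this is incompatible with $i)$. \qed

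\begin{proof}[Proof of Corollaries \ref{cor:1} and \ref{cor:2}]
In Corollary \ref{cor:1}, \eqref{eq:H1} holds with $a(t)=\sqrt t$, $m=0$ and $\xi$ a Brownian motion. Any limit of $R_t/\sqrt t$ is non-degenerate by Remark \ref{rem:2}, so convergence is equivalent to \eqref{eq:H2}. Distinct values of $\theta$ give distinct limits, since $x^\beta V_1G(x)\to\theta$. The explicit conditions follow from the asymptotics of $\ell$.

In Corollary \ref{cor:2}, take $a(t)=(\kappa\ell(t))^{1/\alpha}$ and $m=0$. Then $\theta=1$ and $\beta=\alpha$, and $\xi=0$ because $\ell(t)/t\to+\infty$. The limit is given in Remark \ref{rem:1}.
\end{proof}

\section{The case of branching random walks}\label{sec:4}

Let time now be discrete. Each particle has children according to $\boldsymbol p$, and each child makes an independent step distributed as a non-degenerate real variable $Y$. Theorem \ref{theo:1} and Corollary \ref{cor:1} remain true if $L$ denotes the random walk, $\Pi$ the law of $Y$, and
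$$I(n)=\sum_{j=0}^{n-1}Q(j).$$
In the proof, all times are replaced by their integer parts. We list the places where the structure of time was used.

\begin{enumerate}
\item The asymptotics \eqref{eq:Q} and the regular variation of $Q$ are due to Slack \cite{Sla}.

\item With $Pf=\E[f(\cdot-Y)]$, we have $u(n+1,\cdot)=Pu(n,\cdot)-\Psi(Pu(n,\cdot))$. Thus \eqref{eq:u} becomes
$$u(n+k,\cdot)=P^ku(n,\cdot)-\sum_{j=0}^{k-1}P^{k-1-j}\,\Psi\big(Pu(n+j,\cdot)\big).$$
The Picard iteration of Lemma \ref{lem:app} applies to these Riemann sums, because a single rescaled step tends to $0$ in probability.

\item In Lemma \ref{lem:one}, $\partial_zF_r(Q(t))=\prod_{j=t}^{t+r-1}(1-\Psi'(Q(j)))$. By convexity and \eqref{eq:Q}, $j\Psi'(Q(j))\to1+1/\gamma$. This gives the same asymptotics when $r/t$ is bounded, which is the only case that we use.

\item In Lemma \ref{lem:trace} $ii)$, the equation for $H$ becomes
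$$H(n+1)=K_n-\Psi(K_n),\qquad K_n=H(n)+\eta\big(Q(n)-H(n)\big),$$
and \eqref{eq:H} follows as before. The probability that some line of the reduced tree carries two marks is at most $t\eta^2I(t)=o(Q(t))$. We may thus choose a line with exactly one mark. The other steps of this line are within total variation distance $t\eta$ of independent copies of $Y$.

\item In Lemma \ref{lem:trace} $iii)$, the steps of $L'$ are copies of $Y'=Y1_{\{-a(t)\leq Y\leq\varepsilon a(t)\}}$. The convergence criterion for triangular arrays \cite{Pet}, together with $\liminf a(t)/\sqrt t>0$, gives
$$|t\,\E[Y']-m(t)|\leq Ca(t)\qquad\text{and}\qquad t\,\E[Y'^2]\leq Ca(t)^2.$$
We replace Lemma \ref{lem:ros} by \eqref{eq:rosh} with $h=1$, applied to $Y'-\E[Y']$. The centering adds to \eqref{eq:mom} a term of order $\ell(t)\,|\E[Y']|^q/a(t)^q=O(\ell(t)\,t^{-1-1/\gamma})$, which tends to $0$.
\end{enumerate}

The rest of the proof is unchanged.

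\section{Appendix}

We prove here the stability property of \eqref{eq:V} that was used above.

\begin{lemma}\label{lem:app}
Let $\xi^n$ and $\xi$ be L\'evy processes such that $\xi^n_1\to\xi_1$ in law. Let $F_n$ be $K$-Lipschitz functions on $[0,C]$ converging uniformly to $F$, and let $f_n:\R\to[0,C]$ converge to $f$ in $\Lloc$. Assume that $v_n$ takes values in $[0,C]$ and solves
$$v_n(s,x)=\E[f_n(x-\xi^n_s)]-\int_0^s\E\left[F_n\big(v_n(r,x-\xi^n_{s-r})\big)\right]dr,$$
and that $v$, with values in $[0,C]$, solves the same equation for $(\xi,F,f)$. If $s_n\to s$, then $v_n(s_n,\cdot)\to v(s,\cdot)$ in $\Lloc$.
\end{lemma}

\begin{proof}
Suppose first that $h_n\to h$ boundedly in $\Lloc$ and that $Y_n\to Y$ in law. Then
\begin{equation}\label{eq:conv}
\E[h_n(\cdot-Y_n)]\longrightarrow\E[h(\cdot-Y)]\qquad\text{in }\Lloc,
\end{equation}
by Skorokhod's representation and the continuity of translations in $\Lloc$.

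Extend $F_n$ and $F$ by constants outside $[0,C]$. Let $v_n^{(j)}$ and $v^{(j)}$ be the Picard iterates of the two equations, started from $0$. By induction,
$$\sup_x\big|v_n^{(j)}(s,x)-v_n(s,x)\big|\leq C\,\frac{(Ks)^j}{j!},$$
and the same bound holds for $v^{(j)}-v$. A second induction, using \eqref{eq:conv} and dominated convergence in $r$, shows that for each $j$ we have $v_n^{(j)}(s_n,\cdot)\to v^{(j)}(s,\cdot)$ in $\Lloc$ whenever $s_n\to s$. Letting $j\to+\infty$ concludes the proof.
\end{proof}

\end{document}
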